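\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{notation}[lem]{Notation}

\def\p{\mathbb{P}}
\def\w{{\textstyle\bigwedge}}
\def\depth{\operatorname{depth}}
\def\tor{\operatorname{Tor}}

\title[The quadratic strand beyond del Pezzo varieties]{An elementary characterization of the extremal varieties beyond del Pezzo varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J. I. Han, S. Kwak, and E. Park bounded the quadratic strand of every projective variety that is neither of minimal degree nor del Pezzo, and determined when the bound is attained. We give a short proof of both results. For a variety of codimension $e$, we compare its quadrics with the quadrics through $e+2$ points of a general linear section. The bound and its equality cases are then read off from the Koszul relations among products of two linear forms. The proof uses no inner projections, no induction on the codimension, and no structure theory of varieties of almost minimal degree.
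\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Bbbk$ is an algebraically closed field of characteristic zero and $X^n\subseteq\p^{n+e}$ is an integral nondegenerate projective variety of dimension $n$, codimension $e$, and degree $d$. Its ideal is $I_X$, its coordinate ring is $S_X$, and its Betti numbers are $\beta_{p,q}(X)=\dim\tor_p(S_X,\Bbbk)_{p+q}$. We write $\depth X$ for the depth of $S_X$, so that $X$ is arithmetically Cohen--Macaulay (ACM) when $\depth X=n+1$. The Green--Lazarsfeld index $a(X)$ is the supremum of those $p$ with $\beta_{i,j}(X)=0$ for all $i\le p$ and $j\ge2$. Thus $a(X)=0$ means that $I_X$ is not generated by quadrics.

One always has $d\ge e+1$. The variety $X$ has \emph{minimal degree} if $d=e+1$, and it is \emph{del Pezzo} if it is ACM with $d=e+2$. Castelnuovo and Fano recognized these two classes by counting quadrics. K. Han and S. Kwak \cite{HK} extended their results to the whole quadratic strand:

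\medskip\noindent
\textbf{(a)} \textit{For $1\le p\le e$ one has $\beta_{p,1}(X)\le p\binom{e+1}{p+1}$, with equality exactly for varieties of minimal degree.}

\medskip\noindent
\textbf{(b)} \textit{For $d\ge e+2$ and $1\le p\le e-1$ one has $\beta_{p,1}(X)\le p\binom{e+1}{p+1}-\binom{e}{p-1}$, with equality exactly for del Pezzo varieties.}

\medskip
The next case is settled by the two main theorems of J. I. Han, S. Kwak, and E. Park \cite{HKP}, which we reprove here. Put
\[
b_p:=p\binom{e+1}{p+1}-2\binom{e}{p-1}.
\]

\begin{thmintro}[\cite{HKP}]\label{A}
Suppose that $e\ge2$ and that $X$ is neither of minimal degree nor del Pezzo. Then $\beta_{p,1}(X)\le b_p$ for $1\le p\le e-1$, and $\beta_{p,1}(X)=0$ for $p\ge e$.
\end{thmintro}

\begin{thmintro}[\cite{HKP}]\label{B}
For $e\ge3$, the three conditions below are equivalent.
\begin{enumerate}
\item[$(i)$] Either $d=e+2$, $\depth X=n$, and $a(X)=0$; or $d=e+3$ and $X$ is ACM.
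\item[$(ii)$] $\beta_{p,1}(X)=b_p$ for $p=1$ if $e=3$, and for some $2\le p\le e-2$ if $e\ge4$.
\item[$(iii)$] $\beta_{p,1}(X)=b_p$ for every $1\le p\le e-1$.
\end{enumerate}
\end{thmintro}

The proofs in \cite{HKP} go by induction on $e$, using the inequality of \cite{HK} for Betti numbers under inner projection. They also rely on Green's strong Castelnuovo lemma \cite{G}, on Park's classification of the varieties with $\beta_{1,1}=b_1$ \cite{P}, and on the structure and Betti numbers of varieties of degree $e+2$ \cite{Hoa,BS,LP}. Ha, Kwon, Lee, and Park \cite{HKLP} have since given shorter proofs of \textbf{(a)} and \textbf{(b)} by cutting down to points and applying Boij--S\"oderberg theory. For further bounds in the quadratic strand, see \cite{HKL}.

We also cut down to points, but use none of these results. Let $\Gamma$ consist of $e+2$ points of a general $e$-plane section of $X$. Its ideal is generated by certain products of two linear forms, and its Betti numbers are those in \textbf{(b)}. If $X$ is not del Pezzo, there is a linear functional on the quadrics through $\Gamma$ that kills the quadrics coming from $X$ but none of those products. Applying it to the Koszul relations among the products shows that at least $\binom{e}{p-1}$ syzygies of $\Gamma$ do not come from $X$. This is Theorem \ref{A}. If no more are lost for some $2\le p\le e-2$, the functional must be evaluation at one further point. The two types in Theorem \ref{B} occur according to whether or not this point lies on $X$.

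Section 2 collects the elementary facts we need, and Section 3 proves the two theorems. The additional results of \cite[Section 4]{HKP}, on scrolls containing the extremal varieties, are neither used nor reproved.

\section{Preliminaries}

\noindent\textit{2.1.} \textbf{Koszul cycles and general linear sections.}
For a vector space $V$, let $\partial$ be the Koszul differential on $\w^\bullet V\otimes\operatorname{Sym}V$. For a subspace $Q\subseteq\operatorname{Sym}^2V$ and $p\ge1$, set
\[
K_p(Q):=\{\gamma\in\w^{p-1}V\otimes Q\mid \partial\gamma=0\}.
\]
If $J$ is an ideal generated in degrees $\ge2$, then $\tor_{p-1}(J,\Bbbk)_{p+1}=K_p(J_2)$. Hence $\beta_{p,1}(\operatorname{Sym}V/J)=\dim K_p(J_2)$.

\begin{notation}
Let $\ell_1,\dots,\ell_n$ be general linear forms, defining an $e$-plane $\Lambda$ with coordinate ring $S=\operatorname{Sym}V$. Let $J\subseteq S$ be the image of $I_X$, and put $Q:=J_2$. For a point $z\in\Lambda$, let $z^\perp\subseteq V$ be the space of linear forms vanishing at $z$.
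\end{notation}

We use the following classical facts.
\begin{itemize}
\item[(F1)] A general linear section of $X$ of positive dimension is integral and nondegenerate. The section $X\cap\Lambda$ consists of $d$ reduced points, any $e+1$ of which span $\Lambda$. (These are Bertini's theorem and the general position theorem; see \cite[Chapter III, \S1]{ACGH}.)
\item[(F2)] If $t\le\depth X$, then $t$ general linear forms are a regular sequence on $S_X$. Dividing by them preserves the Betti numbers and lowers the depth by $t$ \cite[Chapter 1]{BH}. So if $\depth X\ge n$, then $X$, its general curve section $C$, and $S/J=S_C/(\ell_n)$ have the same Betti numbers. If $X$ is ACM, then $J$ is the ideal of $X\cap\Lambda$.
\item[(F3)] A variety of minimal degree has $\beta_{p,1}=p\binom{e+1}{p+1}$ \cite{EG}.
\end{itemize}

The next lemma is the usual Lefschetz inequality (cf. \cite[Theorem 2.20]{AN}).

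\begin{lem}\label{lefschetz}
For all $p\ge1$, we have $\beta_{p,1}(X)\le\dim K_p(Q)$.
\end{lem}

\begin{proof}
By (F1), it suffices to show that restriction to a hyperplane $h=0$ is injective on $K_p((I_Y)_2)$ for every integral nondegenerate $Y$. Extend $h$ to a basis of the linear forms, and write a cycle as $\gamma=h\wedge\alpha+\alpha'$, where $h$ does not occur in the exterior factors of $\alpha$ and $\alpha'$. If $\gamma$ restricts to zero, the quadrics in $\alpha'$ are divisible by $h$. As $I_Y$ contains no reducible quadric, $\alpha'=0$. Then $0=\partial\gamma=h\alpha-h\wedge\partial\alpha$ gives $\alpha=0$.
\end{proof}

\noindent\textit{2.2.} \textbf{Syzygies of $e+2$ points.}
From now on, assume $e\ge2$ and $d\ge e+2$. Choose $e+2$ points $\Gamma=\{P_0,\dots,P_{e+1}\}$ of $X\cap\Lambda$, and let $I\subseteq S$ be their ideal, so that $J\subseteq I$. Take coordinates $x_0,\dots,x_e$ in which $P_0,\dots,P_e$ are the coordinate points and $P_{e+1}=(1:\dots:1)$. Put
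\[
x_{e+1}:=0,\qquad h_{ij}:=x_i-x_j\quad(0\le i,j\le e+1,\ i\ne j).
\]
Then $h_{ij}=0$ is the hyperplane spanned by $\Gamma\setminus\{P_i,P_j\}$. We call the products $h_{ij}h_{kl}$ with $i,j,k,l$ distinct the \emph{special quadrics}. They vanish on $\Gamma$.

The following lemma is known. The special quadrics are the Specht polynomials of shape $(e,2)$, whose ideal is studied in \cite{Y,SY}; for the Betti numbers, see also \cite{Hoa}. We include a direct proof.

\begin{lem}\label{points}
\leavevmode
\begin{enumerate}
\item The special quadrics generate $I$, and $\dim(S/I)_m=e+2$ for $m\ge2$.
\item $\dim K_p(I_2)=p\binom{e+1}{p+1}-\binom{e}{p-1}$ for $1\le p\le e$, and $K_p(I_2)=0$ for $p\ge e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Modulo the special quadrics, $x_ix_l\equiv x_jx_l$ for distinct $i,j,l\le e$. So every $x_ix_j$ with $i\neq j$ and $i,j\le e$ is congruent to $q:=x_0x_1$, and $x_iq\equiv x_ix_jx_l\equiv x_jq$. The quotient is therefore spanned in degree $m\ge2$ by $x_0^m,\dots,x_e^m$ and $x_0^{m-2}q$. These $e+2$ forms are linearly independent on $\Gamma$, which proves both claims.

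(2) The number $\dim K_p(I_2)=\beta_{p,1}(S/I)$ is the dimension of the middle homology of
\[
\w^{p+1}V\hookrightarrow\w^pV\otimes V\longrightarrow\w^{p-1}V\otimes(S/I)_2 .
\]
Represent the $P_i$ by vectors $v_i$ with $\sum v_i=0$. Evaluating the second factor at the $v_i$ identifies $\w^pV\otimes V$ with the tuples $(\omega_0,\dots,\omega_{e+1})$ of elements of $\w^pV$ with sum zero. Such a tuple is a cycle if and only if each $\omega_i$ contracts to zero with $v_i$, that is, $\omega_i\in\w^pP_i^\perp$. So the cycles form the kernel of the sum map $\bigoplus_i\w^pP_i^\perp\to\w^pV$.

For $p>e$ the source of this map is zero. For $p\le e$ the map is onto, since each exterior monomial omits a variable. The homology then has dimension
\[
(e+2)\binom ep-\binom{e+1}{p}-\binom{e+1}{p+1}=p\binom{e+1}{p+1}-\binom{e}{p-1},
\]
which vanishes for $p=e$.
\end{proof}

\noindent\textit{2.3.} \textbf{Degree and depth.}
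The difference between $X$ and $\Gamma$ is measured by the $S$-module
\[
M:=I/(Q),
\]
which is generated in degree $2$ by Lemma \ref{points}. We pass from $M$ to $X$ by comparing the degree with the number of generators over a Noether normalization. Cuong and Kwak \cite{CK} use this comparison for varieties of almost maximal degree.

\begin{lem}\label{depth}
\leavevmode
\begin{enumerate}
\item $M=0$ if and only if $X$ is del Pezzo.
\item If $\dim M_2=1$ and $\dim M_3\le1$, then either $d=e+3$ and $X$ is ACM, or $d=e+2$ and $\depth X=n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell$ be one more general linear form. Then $S_X$ is a finite torsion-free module of rank $d$ over the polynomial ring $R=\Bbbk[\ell_1,\dots,\ell_n,\ell]$. Its minimal number of generators is $\mu=\dim_\Bbbk S/(J,\ell)$. Since $\dim_\Bbbk S/(I,\ell)=e+2$, we have
\[
e+2\le d\le\mu\le\dim_\Bbbk S/(Q,\ell)\le e+2+\dim_\Bbbk M/\ell M .
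\]
Moreover, $\mu=d$ if and only if $S_X$ is free over $R$, that is, if and only if $X$ is ACM.

(1) If $M=0$, then $\mu=d=e+2$, so $X$ is del Pezzo. Conversely, if $X$ is del Pezzo, then $J=I$ by (F2). Hence $Q=I_2$ and $M=0$.

(2) Here $\ell M_2=M_3$, so $\dim_\Bbbk M/\ell M=1$ and $\mu\le e+3$. If $\mu=d$, then $X$ is ACM, and $d=e+3$ by (1). Otherwise $d=e+2$ and $\mu=e+3$, and the kernel of $R^\mu\to S_X$ has rank one. As $S_X$ is torsion-free and $R$ is factorial, this kernel is generated by a single vector with coprime entries. So $S_X$ has projective dimension one over $R$, and $\depth X=n$ by the Auslander--Buchsbaum formula.
\end{proof}

\section{Proofs of the main theorems}

In the three lemmas of this section, $X$ is neither of minimal degree nor del Pezzo.

\medskip
\noindent\textit{3.1.} \textbf{The upper bounds.}
The first lemma is an instance of Harris's uniform position argument (cf. \cite[Chapter III, \S1]{ACGH}).

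\begin{lem}\label{functional}
There is a linear functional $\varphi\colon I_2\to\Bbbk$ that vanishes on $Q$ and on no special quadric.
\end{lem}

\begin{proof}
Since $\Bbbk$ is infinite, it suffices to show that $Q$ contains no special quadric. If $d\ge e+3$, take a point of $X\cap\Lambda$ outside $\Gamma$. The quadrics of $Q$ vanish there, while no $h_{ij}$ does, by (F1).

Let $d=e+2$. Let $G$ be the open set of $e$-planes meeting $X$ as in (F1), and let $U\subseteq X^{e+1}$ be the open set of tuples $(P_0,\dots,P_e)$ that span a member of $G$. Then $U$ is irreducible. A tuple determines the remaining point $P_{e+1}$, so the fibre of $U\to G$ over $\Lambda$ is the set of orderings of $X\cap\Lambda$. In particular, $\dim U=\dim G$.

The condition $h_{01}h_{23}\in Q$ defines a constructible subset of $U$. Either this subset or its complement has dimension less than $\dim G$, and so misses the general fibre. Hence, for general $\Lambda$, the space $Q$ contains all the special quadrics or none. In the first case $M=0$, and $X$ would be del Pezzo by Lemma \ref{depth}(1).
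\end{proof}

Fix such a $\varphi$. For $1\le p\le e-1$, let $W_p\subseteq\w^{p-1}V$ be the image of
\[
1\otimes\varphi\colon K_p(I_2)\longrightarrow\w^{p-1}V .
\]
The kernel of this map is $K_p(\ker\varphi)$. Lemmas \ref{lefschetz} and \ref{points} therefore give
\begin{equation}\label{chain}
\beta_{p,1}(X)\le\dim K_p(Q)\le\dim K_p(\ker\varphi)=b_p+\binom{e}{p-1}-\dim W_p .
\end{equation}

We produce elements of $W_p$ from Koszul relations. For distinct $i,j\in\{0,\dots,e+1\}$, put
\[
L_{ij}:=P_i^\perp\cap P_j^\perp,\qquad N_{ij}:=\{x\in L_{ij}\mid\varphi(h_{ij}x)=0\}.
\]
This makes sense because $h_{ij}L_{ij}\subseteq I_2$. By the choice of $\varphi$, there is $u_{ij}\in L_{ij}$ with $\varphi(h_{ij}u_{ij})=1$, so $\dim N_{ij}=e-2$. For $\omega\in\w^{p-1}N_{ij}$, the element
\[
h_{ij}\,\partial(u_{ij}\wedge\omega)=\omega\otimes h_{ij}u_{ij}-u_{ij}\wedge(h_{ij}\,\partial\omega)
\]
lies in $K_p(I_2)$, and $1\otimes\varphi$ maps it to $\omega$. Thus
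\begin{equation}\label{contain}
\w^{p-1}N_{ij}\subseteq W_p\quad\text{for all }i\ne j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
For $p\ge e$ we have $K_p(Q)\subseteq K_p(I_2)=0$, so $\beta_{p,1}(X)=0$.

Let $1\le p\le e-1$, and write $[e]=\{1,\dots,e\}$. For distinct $i,j\in[e]$, the space $L_{ij}$ is spanned by the variables other than $x_i$ and $x_j$. The quadric $h_{ij}x_0=h_{ij}h_{0,e+1}$ is special, so $x_0\notin N_{ij}$. Hence $N_{ij}$ has a basis
\[
x_l-t^{ij}_l\,x_0\qquad(l\in[e]\setminus\{i,j\})
\]
with $t_l^{ij}\in\Bbbk$. Every subset $A\subseteq[e]$ of size $p-1\le e-2$ misses two indices $i,j\in[e]$, and then \eqref{contain} gives
\begin{equation}\label{wedge}
y_A^{ij}:=\bigwedge_{l\in A}\bigl(x_l-t^{ij}_l\,x_0\bigr)\in W_p .
\end{equation}
Modulo $x_0$, this element is $\bigwedge_{l\in A}x_l$. So the projection $W_p\to\w^{p-1}(V/\Bbbk x_0)$ is onto, and
\begin{equation}\label{lower}
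\dim W_p\ge\binom{e}{p-1}.
\end{equation}
Now \eqref{chain} gives $\beta_{p,1}(X)\le b_p$.
\end{proof}

\noindent\textit{3.2.} \textbf{The extremal cases.}
Assume $e\ge3$. Note that $\dim M_2\ge1$, with equality if and only if $Q=\ker\varphi$. The next two lemmas give a sufficient and a necessary condition for $\dim K_p(Q)=b_p$.

\begin{lem}\label{sufficient}
Suppose $\dim M_2=1$. Then $\dim M_3\le1$. If moreover $M_3\ne0$, then $\dim K_p(Q)=b_p$ for all $1\le p\le e-1$.
\end{lem}

\begin{proof}
Choose $q\in I_2$ with $\varphi(q)=1$, and put $N:=\{x\in V\mid xq\in(Q)\}$, so that $M_3\cong V/N$. For $x\in N_{ij}$ we have
\[
xq\equiv x\,(h_{ij}u_{ij})=u_{ij}\,(h_{ij}x)\equiv0\mod (Q).
\]
Thus $N$ contains every $N_{ij}$. The bases above show that these spaces span $V$ modulo $x_0$, because $e\ge3$. Hence $\dim M_3\le1$.

If $M_3\neq0$, then $N=z^\perp$ for a point $z$. Let $\omega\in W_p$. Then $\omega\otimes q$ differs from a cycle by an element of $\w^{p-1}V\otimes Q$, so $q\,\partial\omega$ vanishes in $\w^{p-2}V\otimes M_3$. This says that $\omega$ contracts to zero with $z$, that is, $\omega\in\w^{p-1}z^\perp$. So \eqref{lower} is an equality, and $\dim K_p(Q)=\dim K_p(\ker\varphi)=b_p$ by \eqref{chain}.
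\end{proof}

\begin{lem}\label{necessary}
Suppose $\dim K_p(Q)=b_p$ for some $2\le p\le e-2$. Then $Q=\ker\varphi$, and the quadrics of $Q$ have a common zero $z\in\Lambda\setminus\Gamma$.
\end{lem}

\begin{proof}
By \eqref{chain} and \eqref{lower}, we have $K_p(Q)=K_p(\ker\varphi)$, and the projection $W_p\to\w^{p-1}(V/\Bbbk x_0)$ is bijective.

For $\eta\in\w^pN_{ij}$, the cycle $h_{ij}\,\partial\eta$ lies in $K_p(\ker\varphi)=K_p(Q)$. Since $p\le\dim N_{ij}$, every nonzero element of $N_{ij}$ is a factor of a nonzero decomposable $\eta$. It follows that $h_{ij}N_{ij}\subseteq Q$ for all $i\neq j$.

Modulo $\sum h_{ij}N_{ij}$, two special quadrics with a common factor are nonzero multiples of each other. The special quadrics correspond to the edges of the graph whose vertices are the $2$-subsets of $\{0,\dots,e+1\}$, with disjoint subsets adjacent. This graph is connected: as $e+2\ge5$, two subsets that meet are both disjoint from a third. Since the special quadrics span $I_2$, the sum has codimension at most one in $I_2$. Therefore
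\begin{equation}\label{span}
\sum_{i\ne j}h_{ij}N_{ij}=Q=\ker\varphi .
\end{equation}

Next let $i,j,k,l\in[e]$ be distinct. Since $1\le p-1\le e-3$, there is a subset $A\subseteq[e]\setminus\{i,j,k\}$ of size $p-1$ containing $l$. The elements $y_A^{ij}$ and $y_A^{ik}$ of \eqref{wedge} agree modulo $x_0$, so they are equal. Comparing coefficients gives $t_l^{ij}=t_l^{ik}$. Changing one index at a time, we see that $t_l:=t_l^{ij}$ does not depend on $\{i,j\}$. Put
\[
z:=(1:t_1:\dots:t_e).
\]
The forms $x_l-t_lx_0$ are a basis of $z^\perp$, and their wedge products \eqref{wedge} are a basis of $W_p$. So $W_p=\w^{p-1}z^\perp$. As $1\le p-1\le\dim N_{ij}$, the inclusion \eqref{contain} now forces $N_{ij}\subseteq z^\perp$ for all distinct $i,j\in\{0,\dots,e+1\}$. By \eqref{span}, every quadric of $Q$ vanishes at $z$.

Finally, $x_1-t_1x_0\in N_{23}$, whereas $h_{23}x_1$ and $h_{23}(x_1-x_0)$ are special. Hence $t_1\ne0,1$, and so $z\notin\Gamma$.
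\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The implication $(iii)\Rightarrow(ii)$ is trivial.

\smallskip
$(i)\Rightarrow(iii)$. Here $X$ is neither of minimal degree nor del Pezzo, and $\depth X\ge n$. So $\beta_{p,1}(X)=\dim K_p(Q)$ by (F2). By Lemma \ref{sufficient}, it suffices to show that $\dim M_2\le1$ and $M_3\ne0$.

Suppose $X$ is ACM of degree $e+3$. Then $J$ is the ideal of $\Gamma$ and one more point $z$, so $\dim M_2\le1$. Some cubic of $I$ does not vanish at $z$, so $M_3\ne0$.

Suppose $d=e+2$, $\depth X=n$, and $a(X)=0$. Let $C\subseteq\p^{e+1}$ be the general curve section. The space $(S_C)_2$ embeds in the sections of a line bundle of degree $2d$ on the normalization of $C$, so its dimension is at most $2d+1$. Hence
\[
\dim(S/J)_2=\dim(S_C)_2-(e+2)\le e+3=\dim(S/I)_2+1,
\]
that is, $\dim M_2\le1$. Since $a(X)=0$, the ideal $J$ is not generated by quadrics, by (F2). So the submodule $J/(Q)$ of $M$ is nonzero in some degree $\ge3$. As $M$ is generated in degree $2$, we get $M_3\ne0$.

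\smallskip
$(ii)\Rightarrow(i)$. Varieties of minimal degree have $\beta_{p,1}>b_p$ by (F3). So do del Pezzo varieties, by (F2) and Lemma \ref{points}. Thus $X$ is neither, and $\dim K_p(Q)=b_p$ by \eqref{chain} and \eqref{lower}. We obtain $\dim M_2=1$: for $e\ge4$ from Lemma \ref{necessary}, and for $e=3$ from $\dim Q=4$ and $\dim I_2=5$. By Lemmas \ref{sufficient} and \ref{depth}(2), either $X$ is ACM of degree $e+3$, or $d=e+2$ and $\depth X=n$. It remains to show that $a(X)=0$ in the second case.

If $e\ge4$, every quadric containing $X$ passes through the point $z$ of Lemma \ref{necessary}. But $z\notin X$, because $X\cap\Lambda=\Gamma$. Hence $a(X)=0$.

If $e=3$, we use the classical trisecant line of a rational quintic. The general curve section $C\subseteq\p^4$ has degree $5$ and the same Betti numbers as $X$, so $\dim(S_C)_2=15-4=11$. Its second Veronese image is then a curve of degree $10$ spanning $\p^{10}$, that is, a rational normal curve. Thus $C\cong\p^1$, embedded by a hyperplane $E$ in the space $B_5$, where $B_m$ denotes the binary forms of degree $m$. The condition $gB_2\subseteq E$ imposes three linear equations on $g\in B_3$, so it has a solution $g\ne0$. The linear forms in $gB_2$ define a line that contains the length three subscheme $\{g=0\}$ of $C$. Every quadric containing $C$ therefore contains this line, and $a(X)=a(C)=0$.
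\end{proof}

\begin{rem}
In Lemma \ref{necessary}, evaluation at $z$ is a nonzero functional on $I_2$ that kills $\ker\varphi$, so it is a multiple of $\varphi$. Hence $z$ lies on none of the hyperplanes $h_{ij}=0$, and $Q$ is the space of quadrics through the $e+3$ points $\Gamma\cup\{z\}$ in linearly general position. This holds for both types in Theorem \ref{B} when $e\ge4$, and it accounts for their having the same quadratic strand. It is the zero-dimensional counterpart of an observation at the end of \cite{HKP}: an extremal variety of degree $e+2$, together with a suitable $n$-plane, forms an ACM algebraic set of degree $e+3$.
\end{rem}

\end{document}
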